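# A Converse for Iterative Quantization with Sparse-Graph Codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quantizers based on low-density generator-matrix (LDGM) codes come close to the rate-distortion bound in practice, but they need more iterations as the gap shrinks. It has been unclear whether a better algorithm could avoid this cost, since density evolution does not describe general decimation rules. We prove that none can. Consider any memoryless source, any distortion measure, and any irregular or randomly coupled sparse-graph ensemble with variable degrees at least two. If an encoder runs for $L$ rounds at rate $R$ and attains asymptotic distortion $D$, then $R(D)\le(1-c/(L+1)^2)R$ for an absolute constant $c>0$. The degrees, the reconstruction functions, the message alphabets and the computation at each node are unrestricted. A relative gap $\eta$ therefore requires $\Omega(\eta^{-1/2})$ iterations. For binary erasure quantization a known construction has gap $O(\log L/L)$, so polynomial dependence is the correct behavior. We do not determine the exact exponent.

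## I. Introduction

Quantizers that operate near the rate-distortion bound are needed in source coding and also for shaping in channel coding. LDGM codes are a leading way to build them [1]–[4]. Their encoders pass messages along the edges of a sparse graph, so the number of iterations sets the latency and much of the cost.

Many such encoders have been proposed. Belief propagation (BP) and survey propagation have been combined with probabilistic, greedy and soft decimation, with recovery procedures, and with parameter schedules [1], [3]–[6]. Spatially coupled codes have been used as well [7]. For BP with decimation, an approximate analysis by Wang and He [5] finds a loss inversely proportional to the number of iterations. This leaves open whether a different update or decimation rule could converge much faster, for example exponentially.

Existing theory does not answer the question. Wang, He and Jiang [1] give conditions under which BP marginals are accurate, assuming that all earlier decimation steps were ideal. Their framework does not cover the greedy decimator used in practice. The converses in [8], [9] bound the distortion in terms of the degrees and do not involve the encoder. Overlap arguments [10], [11] show that local algorithms are suboptimal on particular ensembles, whereas a code designer is free to choose the ensemble. In channel coding, Khandekar and McEliece [12] conjectured that the number of iterations grows like the inverse gap to capacity, and Sason and Wiechman [13] proved such a lower bound for message passing on the erasure channel. There BP is the optimal local decoder, so only one algorithm needs to be examined. No algorithm is known to have this role in quantization.

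In this paper we prove a lower bound on the iteration count that holds for all local encoders and is uniform over the degree distributions. To our knowledge it is the first such bound that grows polynomially in the inverse gap. The proof does not follow the messages of the algorithm. It uses only the fact that distant bits are chosen independently, so it also applies to shallow quantum circuits.

Several of our tools have earlier versions. The monotonicity of node-minus-edge entropy sums comes from Bowen's work on the $f$-invariant [14], and related entropy inequalities for local algorithms appear in [15], [16]. Our theorem can be viewed as giving such an inequality a quantitative slack at finite radius. The entropy count in Section IV-C is an analogue of the Karp–Sipser count [17]. The chain-rule argument in Section IV-B is in the spirit of Montanari's pinning lemma [18]. Revealing the true bits on the border of a neighborhood is the device behind the upper BP bound of [1].

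Section II defines the source coding problem and the code ensembles. Section III defines the class of quantizers and states the main theorem. Section IV proves it and discusses two special cases. Section V allows the quantizer to make global decisions, and Section VI concludes.

*Notational conventions:* Logarithms are natural, and rates and entropies are in nats. $\mathrm{KL}(Q\|P)$ is the relative entropy. The squared Hellinger distance $\mathsf H^2(P,Q)=\int(\sqrt{dP}-\sqrt{dQ})^2$ is at most the relative entropy taken in either order. The restriction of a vector $b$ to a set $S$ is $b_S$. Distances are counted in edges, and $v\sim v'$ means that two nodes are adjacent. The letters $i$ and $a$ denote variable nodes and check nodes respectively.

## II. Problem Formulation and Performance Bounds

### A. The Source Coding Problem

The source symbols $y_1,\dots,y_n$ are i.i.d. on a standard Borel space. The distortion measure $d(u,y)\ge0$ satisfies $\mathrm E\,d(u,y)<\infty$ for each reconstruction symbol $u$. The rate-distortion function is
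$$R(D)=\inf\{I(u;y):\mathrm E\,d(u,y)\le D\},$$
and the distortion-rate function is $D(R)=\inf\{\mathrm E\,d(u,y):I(u;y)\le R\}$. No symmetry of the source is assumed.

### B. Sparse-Graph Code Ensembles

A code is given by a bipartite graph. Each variable node $i$ holds one bit $b_i$ of the compressed description. Each check node $a$ holds a source symbol $y_a$, and its reconstruction $u_a$ is a function of the neighboring bits.

**Definition 1.** An *ensemble* has finitely many edge classes and finitely many node types.

- A check type consists of an ordered list of $k$ socket classes and a reconstruction function on $\{0,1\}^k$.
- A variable type consists of an unordered list of socket classes, possibly with a further label.

At block length $n$ there are $n$ check nodes. The number of nodes of each type, divided by $n$, converges to a positive *density*. Each class has equally many sockets on the two sides, and these are matched uniformly at random. If $r$ is the total density of variable nodes, the rate is $R=r\ln2$.

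A *symmetric family* $\tau$ is a set of variable types with a common degree $d_\tau\ge2$, such that the socket classes of a random node in the family are asymptotically distributed as $d_\tau$ i.i.d. draws from some distribution on classes. We fix disjoint symmetric families with densities $r_\tau$, call their nodes *symmetric*, and put
$$r_s=\sum_\tau r_\tau,\qquad R_s=r_s\ln2.$$

In the following examples $R_s=R$ whenever all variable degrees are at least two.

**Example 1.** A binary LDGM ensemble with arbitrary finitely supported degree distributions has one edge class and one family for each variable degree. The reconstruction function is a parity, possibly complemented by a scrambling bit.

**Example 2.** In the $2^K$-ary construction of [1], $K$ parities pass through a dithered modulation mapping. We regard the parities, the mapping and the dither together as one check node.

**Example 3.** In a randomly coupled ensemble, each edge of a variable node chooses its check position independently from a window. The class of an edge is its pair of positions, and there is one family for each variable position and degree.

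Some condition on the variable nodes is necessary. The identity code, whose variable nodes have degree one, compresses fair bits at the optimal lossless rate with no loss at all.

## III. Iterative Quantizers

### A. The Class of Algorithms

**Definition 2.** An *$L$-round quantizer* assigns a probability distribution for $b$ to every finite or infinite graph labeled with node types and source symbols. It does so measurably and subject to two conditions.

1. The law of $b_S$ depends only on the isomorphism class of the labeled neighborhood of radius $2L$ around $S$.
2. The vectors $b_{S_1},\dots,b_{S_m}$ are independent whenever the sets are pairwise at distance greater than $4L$.

Every algorithm that performs $L$ rounds of check-to-variable and variable-to-check communication, with independent random seeds at the nodes, has these properties. Its messages may be arbitrarily long, and its update rules may be arbitrary and may change from round to round. This covers BP and survey propagation with damping, reinforcement, local recovery, and any locally decided decimation. It also covers the depth-$L$ quantum approximate optimization algorithm, by the light-cone argument of [19]. Global decisions, such as selecting the most biased bits, are treated in Section V.

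### B. The Main Result and an Outline of Its Proof

**Theorem 1.** *For every source, distortion measure, ensemble and $L$-round quantizer, the expected distortion per symbol converges as $n\to\infty$ to a limit $D$ satisfying*
$$R-R(D)\ \ge\ \frac{2^{-32}}{(L+1)^2}\,R_s.\tag{1}$$

We have not optimized the constant.

For the proof, we split the branches at a symmetric node into two equal halves. We reveal the bits in them layer by layer, moving inward from distance $2L+2$, and add up the mutual information between the two halves of each layer. We call this total, together with any uncertainty remaining in the central bit, the *redundancy*.

If the halves were conditionally independent given the central bit, they would often reveal the same information in the same layer, and the redundancy would be of order at least $1/L$. On the other hand, an entropy count bounds the redundancy by the rate gap.

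A general algorithm need not produce conditionally independent halves. We obtain approximate independence by cutting a random fraction $\epsilon$ of the nodes. If the relative rate gap is $\eta$, the dependence left is $O(\eta/\epsilon)$, while the entropy count grows by $O(\epsilon)$. This gives $1/L=O(\epsilon+\eta/\epsilon)$, and (1) follows.

## IV. Asymptotic Analysis

Throughout Sections IV-A to IV-E we fix an ensemble with $r_s>0$ and an $L$-round quantizer. When $r_s=0$, (1) is Shannon's converse.

### A. The Limiting Tree and Its Cut Version

As $n\to\infty$, the neighborhoods of any fixed radius around finitely many uniformly chosen nodes converge in total variation to independent random trees (see, e.g., [20]). Such a tree is grown from its root. Each open socket is joined to a socket of the same class on a new node of the other side, chosen in proportion to the density of such sockets. Each check node receives an independent source symbol.

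Run the quantizer on this tree, and let $(u,y)$ be the reconstruction and source symbols at a random root check node. Condition 1 of Definition 2 shows that the expected distortion converges to $D=\mathrm E\,d(u,y)$. Uniform integrability holds because only finitely many reconstruction symbols occur. Put
$$\delta=R-I(u;y).$$
Since $R(D)\le I(u;y)$, it suffices to bound $\delta$ from below.

Independently of everything else, order the edges of each symmetric node uniformly at random. Call the first $\lfloor d_\tau/2\rfloor$ edges its *part* $A$, the next $\lfloor d_\tau/2\rfloor$ its part $B$, and the rest its part $C$. Thus $C$ has at most one edge.

Fix $t\in(0,1)$ and *cut* each symmetric node independently with probability $1-t$. Cutting replaces the node by three separate variable nodes, one for each part, each holding a copy of its bit. The type of a new node records its family, its letter and its socket classes. Cutting is only a device of the analysis, and the bits are always those computed on the uncut tree.

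The result is a forest whose variable nodes have density $r+2(1-t)r_s$. The *environment* $\mathcal E$ of a component consists of its graph, node types and source symbols. We write $\langle\cdot\rangle$ for expectation at a root of this forest, summed over the variable types or over the check types with their densities as weights. We use three properties.

**(P1)** Given a connected portion of the environment, the unseen remainder of the uncut tree consists of independent subtrees. Their laws depend only on the types and sockets at the points of attachment. In particular, conditional laws of the bits do not depend on which node of that portion is the root.

**(P2)** Edges can be counted from either side:
$$\Big\langle\sum_{a\sim i}f(i,a)\Big\rangle=\Big\langle\sum_{i\sim a}f(i,a)\Big\rangle.$$

**(P3)** Sets of bits that lie in different branches at a node $v$, at distance at least $2L+2$ from $v$, are independent given $\mathcal E$.

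The first two properties follow from the construction. For (P3), Definition 2 makes the sets independent given the entire uncut tree, with the law of each depending only on its own branch. By (P1), the unseen portions of these branches are independent given $\mathcal E$.

Now take as root an uncut node of family $\tau$, with bit $b$. For $X\in\{A,B,C\}$, let $Y_X$ consist of the branches of its component that belong to part $X$, including their edge classes, environments and bits. Let $Q$ be the law of $(b,Y_A,Y_B,Y_C)$. The branches are exchangeable. Hence $Y_A$ and $Y_B$ have the same conditional law given $b$, and that of $Y_C$ is a marginal of it.

Let $P$ be the law under which $b$ is uniform and $Y_A,Y_B,Y_C$ are independent given $b$, with the same individual conditional laws as under $Q$. If one value of $b$ has $Q$-probability zero, we use for it the conditional laws of the other value. Define
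$$\kappa_\tau(t)=\mathrm{KL}(Q\|P).$$

For $1\le\ell\le L+1$, obtain $Y_X^\ell$ from $Y_X$ by deleting the bits at distance less than $2\ell$ from the root. Let $Y_X^{L+2}$ be constant, and put $Z_\ell=(Y_A^\ell,Y_B^\ell,Y_C^\ell)$. The *redundancy* is
$$T_\tau(t)=H_Q(b\mid Z_1)+\sum_{\ell=1}^{L+1}I_Q(Y_A^\ell;Y_B^\ell\mid Z_{\ell+1}).\tag{2}$$
The term $\ell=L+1$ is zero. Indeed, the branches of the uncut tree at a symmetric root are independent, and the argument for (P3) applies to their distant bits.

### B. Approximate Independence of the Branches

**Proposition 2.** *We have*
$$\sum_\tau r_\tau\int_0^1\kappa_\tau(t)\,dt\le\delta.$$

*Proof:* See Appendix A. The idea is to cut all symmetric nodes of a finite graph and rejoin them one at a time. The total information that the bits carry about the source and about these joins cannot exceed their entropy. ∎

### C. An Upper Bound on the Redundancy

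Let $N_\ell(v)$ be the set of variable nodes in the component of $v$ at distance less than $2\ell$ from $v$. Let $d_i$ be the degree of $i$ in the forest. For a function $g$ on finite sets of variable nodes with $g(\emptyset)=0$, define
$$\Phi_\ell(g)=\langle g(N_\ell(a))\rangle-\langle(d_i-1)\,g(N_\ell(i))\rangle.$$
We apply this to two functions, both computed under the conditional law of the component's bits given the value of $\mathcal E$:
$$H_{\mathcal E}(S)=H(b_S),\qquad h_{\mathcal E}(S)=H(b_S\mid b_{S^c}).$$
Here the complement is taken within the component. The first function is submodular and the second is supermodular.

**Lemma 3.** $\Phi_1(H_{\mathcal E})\le\delta+2(1-t)R_s$.

*Proof:* See Appendix B. ∎

**Proposition 4.** *For every $t\in(0,1)$,*
$$t\sum_\tau r_\tau T_\tau(t)\le\delta+2(1-t)R_s.$$

*Proof:* For $\ell\ge0$, define
$$E_a^\ell=g(N_{\ell+1}(a))-g(N_\ell(a))-\sum_{i\sim a}\big[g(N_{\ell+1}(i))-g(N_\ell(a))\big],$$
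$$E_i^\ell=g(N_{\ell+1}(i))-g(N_\ell(i))-\sum_{a\sim i}\big[g(N_\ell(a))-g(N_\ell(i))\big].$$
Adding these and using (P2) gives
$$\Phi_{\ell+1}(g)-\Phi_\ell(g)=\langle E_a^\ell\rangle+\langle E_i^\ell\rangle.\tag{3}$$

For adjacent $i$ and $a$ we have $N_\ell(i)\subseteq N_\ell(a)\subseteq N_{\ell+1}(i)$. The sets $N_{\ell+1}(i)\setminus N_\ell(a)$, over $i\sim a$, partition $N_{\ell+1}(a)\setminus N_\ell(a)$. For $\ell\ge1$, the sets $N_\ell(a)\setminus N_\ell(i)$, over $a\sim i$, partition $N_{\ell+1}(i)\setminus N_\ell(i)$. Therefore every $E_a^\ell$, and every $E_i^\ell$ with $\ell\ge1$, is nonpositive for submodular $g$ and nonnegative for supermodular $g$. The remaining case is $E_i^0=g(\{i\})$. In particular,
$$\Phi_m(H_{\mathcal E})\le\Phi_1(H_{\mathcal E})\qquad(m\ge1).\tag{4}$$

We next use the finite number of rounds. For $m>L+1$, consider the shell $S(v)=N_m(v)\setminus N_{L+1}(v)$. Let $S(a\to i)$ be the portion of $S(i)$ reached through $a$. Then $S(a)$ is the disjoint union of the sets $S(a'\to i)$ with $i\sim a$, $a'\sim i$ and $a'\ne a$. By (P3),
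$$H_{\mathcal E}(S(i))=\sum_{a\sim i}H_{\mathcal E}(S(a\to i)),\qquad H_{\mathcal E}(S(a))=\sum_{i\sim a}\ \sum_{a'\sim i,\,a'\ne a}H_{\mathcal E}(S(a'\to i)).$$
By (P2), it follows that
$$\langle H_{\mathcal E}(S(a))\rangle=\langle(d_i-1)H_{\mathcal E}(S(i))\rangle.$$
We may therefore replace each term $H_{\mathcal E}(N_m(v))$ of $\Phi_m(H_{\mathcal E})$ by the conditional entropy of $b_{N_{L+1}(v)}$ given $b_{S(v)}$. As $m\to\infty$, this entropy decreases to $h_{\mathcal E}(N_{L+1}(v))$, and it is uniformly bounded. Thus (4) and Lemma 3 give
$$\Phi_{L+1}(h_{\mathcal E})\le\delta+2(1-t)R_s.\tag{5}$$

Finally, sum (3) over $0\le\ell\le L$ with $g=h_{\mathcal E}$. Since $\Phi_0=0$, this writes the left side of (5) as a sum of nonnegative terms. We keep only the terms $E_i^\ell$ at uncut symmetric nodes, which have densities $tr_\tau$.

At such a node, $E_i^0$ has expectation $H_Q(b\mid Z_1)$. For $1\le\ell\le L$, let $W_A,W_B,W_C$ be the bits at distance exactly $2\ell$ in the three parts. Whenever $W$ is disjoint from $S$, the difference $h_{\mathcal E}(S\cup W)-h_{\mathcal E}(S)$ is the entropy of $b_W$ given the bits outside $S\cup W$. By supermodularity we can merge the subtracted terms of $E_i^\ell$ within $A$, and also within $B\cup C$. This gives
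$$\begin{aligned}
\mathrm E\,E_i^\ell&\ge H(W_A,W_B,W_C\mid Z_{\ell+1})-H(W_A\mid W_B,W_C,Z_{\ell+1})-H(W_B,W_C\mid W_A,Z_{\ell+1})\\
&=I(W_A;W_B,W_C\mid Z_{\ell+1})\ \ge\ I_Q(Y_A^\ell;Y_B^\ell\mid Z_{\ell+1}).
\end{aligned}$$
These account for all terms of (2) except the last, which is zero. ∎

### D. A Lower Bound on the Redundancy

**Proposition 5.** *For every family $\tau$ and every $t\in(0,1)$,*
$$2\kappa_\tau(t)+T_\tau(t)\ge\frac{2^{-14}}{L+1}.$$

*Proof:* Write $\kappa$ and $T$ for the two quantities, assume $\kappa<\infty$, and let $b$ take the values $\pm1$.

For $1\le\ell\le L+1$, let $\gamma_\ell$ be the squared Hellinger distance from $P(Y_A^\ell,Y_B^\ell\mid Z_{\ell+1})$ to the set of product laws. Let $\gamma_0$ be the squared Hellinger distance from $P(b\mid Z_1)$ to the nearer point mass. Each $\gamma_\ell$ is a function of $Z_{\ell+1}$. Put $\Gamma=\sum_{\ell=0}^{L+1}\gamma_\ell$.

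*The mean of $\Gamma$ under $P$.* Let $m_X^\ell=\mathrm E_P[b\mid Y_X^\ell]$ and $x_\ell=\mathrm E_P(m_A^\ell)^2$, so that
$$1\ge x_1\ge\dots\ge x_{L+2}=0.$$
Exchangeability gives $\mathrm E_P(m_B^\ell)^2=x_\ell$ and $\mathrm E_P(m_C^\ell)^2\le x_\ell$. Appendix C shows that
$$\mathrm E_P\gamma_0\ge\frac{(1-x_1)^3}{16},\qquad \mathrm E_P\gamma_\ell\ge\frac{(1-x_{\ell+1})^2(x_\ell-x_{\ell+1})^2}{256}\quad(\ell\ge1).\tag{6}$$
Moreover,
$$\sum_{\ell=1}^{L+1}(1-x_{\ell+1})(x_\ell-x_{\ell+1})\ge\int_0^{x_1}(1-x)\,dx\ge\frac{x_1}2.$$
Applying the Cauchy–Schwarz inequality, and then considering $x_1\le\frac12$ and $x_1>\frac12$ separately, we get
$$\mathrm E_P\Gamma\ge\frac{(1-x_1)^3}{16}+\frac{x_1^2}{1024(L+1)}\ge\frac{2^{-12}}{L+1}.\tag{7}$$

*The mean of $\Gamma$ under $Q$.* Let $P_\ell$ and $Q_\ell$ be the two conditional laws of $(Y_A^\ell,Y_B^\ell)$ given $Z_{\ell+1}=z$. Compare $P_\ell$ first with $Q_\ell$, and then $Q_\ell$ with the product of its marginals. The triangle inequality gives
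$$\gamma_\ell\le2\,\mathrm{KL}(Q_\ell\|P_\ell)+2I_Q(Y_A^\ell;Y_B^\ell\mid Z_{\ell+1}=z).$$
The same bound holds for $\ell=0$, with the conditional laws of $b$ and with $H_Q(b\mid Z_1=z)$ as the last term. This is because a law with largest atom $q$ is at squared distance $2-2\sqrt q\le-\ln q$ from a point mass, and $-\ln q$ is at most its entropy.

By the chain rule and data processing, the $Q$-expectations of these relative entropies sum to at most $\kappa$. Hence
$$\mathrm E_Q\Gamma\le2\kappa+2T.\tag{8}$$

*Comparison of the two means.* Under $P$, given $Z_{\ell+1}=z$, the two halves are independent conditionally on $b$. Therefore
$$\gamma_\ell\le I_P(Y_A^\ell;Y_B^\ell\mid Z_{\ell+1}=z)\le I_P(b;Z_\ell\mid Z_{\ell+1}=z)$$
for $\ell\ge1$, while $\gamma_0\le H_P(b\mid Z_1=z)$. These bounds telescope to
$$\mathrm E_P\Big[\sum_{\ell'\le\ell}\gamma_{\ell'}\,\Big|\,Z_{\ell+1}\Big]\le\ln2<1.$$
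Since $\Gamma^2\le2\sum_\ell\gamma_\ell\sum_{\ell'\le\ell}\gamma_{\ell'}$, we obtain $\mathrm E_P\Gamma^2\le2\,\mathrm E_P\Gamma$.

The variational formula for relative entropy, together with $e^{-x}\le1-x+x^2/2$ for $x\ge0$, now gives
$$-\tfrac12\mathrm E_Q\Gamma\le\kappa+\ln\mathrm E_Pe^{-\Gamma/2}\le\kappa-\tfrac14\mathrm E_P\Gamma.$$
With (8), this yields $\mathrm E_P\Gamma\le8\kappa+4T$. The proposition follows from (7). ∎

### E. Proof of Theorem 1

Put $\eta=\delta/R_s$, which is nonnegative by Proposition 2, and put $\epsilon=2^{-16}/(L+1)$. By Proposition 2, some $t\in[1-\epsilon,1)$ satisfies $\sum_\tau r_\tau\kappa_\tau(t)\le\delta/\epsilon$.

At this $t$, average Proposition 5 with weights $r_\tau/r_s$ and apply Proposition 4. Since $t\ge3/4$,
$$4\epsilon\le\Big(\frac{2\eta}\epsilon+\frac43(\eta+2\epsilon)\Big)\ln2\le\frac{2\eta}\epsilon+2\epsilon.$$
Thus $\eta\ge\epsilon^2$, which proves (1). ∎

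### F. The Case of Binary Erasure Quantization

Here a source symbol is a fair bit with probability $p\in(0,1)$ and is erased otherwise. Only mismatches at unerased positions count, so $R(D)=p(\ln2-H_2(D/p))$ for $D\le p/2$, where $H_2$ is the binary entropy function.

The next statement combines the duality of Martinian and Yedidia [2] with Shokrollahi's degree distributions [21]. We include it to show how far Theorem 1 could at most be improved.

**Proposition 6.** *For fixed $p$ and all large $L$, there is a variable-regular LDGM ensemble with $R\ge p\ln2$ and an $L$-round quantizer for it with $R-R(D)=O(\log L/L)$.*

*Proof:* See Appendix D. ∎

The exponent $2$ in (1) therefore cannot be replaced by any number below $1$.

### G. Application to MSE Quantization

In the $M$-ary mean-square error (MSE) problem of [1], the source is uniform on $[0,M)$ and the squared error is measured modulo $M$. A quantizer has normalized second moment $G=D(e^R/M)^2$ and shaping loss $10\log_{10}(2\pi eG)$ dB.

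The Shannon lower bound $R(D)\ge\ln M-\frac12\ln(2\pi eD)$ gives $2\pi eG\ge e^{2(R-R(D))}$. By Theorem 1, the ensembles of [1] have asymptotic shaping loss at least $cR/(L+1)^2$ dB for an absolute constant $c>0$. This holds for every degree distribution, alphabet size and modulation mapping.

## V. Extension to Quantizers with Global Decisions

The greedy decimator fixes the most biased bits in the whole graph, so it is not an $L$-round quantizer as it stands. Suppose its messages have finite precision and ties are broken by random tags of $O(\log n)$ bits. Then its selection in each iteration is described by one threshold, and all the thresholds take $O(L\log n)$ bits. Once they are given, the algorithm is local. The same applies to pacing and recovery rules driven by a few global statistics. The next theorem covers all these cases.

**Theorem 7.** *Fix an ensemble, a bounded distortion measure and $L$. For each $n$, take any collection of $e^{o(n)}$ message-passing algorithms with $L$ rounds and independent seeds at the nodes. Let the encoder run all of them and keep the best result. Its expected distortion $D_n$ satisfies*
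$$\liminf_{n\to\infty}D_n\ge D\Big(R-\frac{2^{-32}R_s}{(L+1)^2}\Big).$$

*Proof:* By Section IV-E, the distortion of each algorithm on the limiting tree is at least the right side. Its expected distortion at length $n$ differs from the tree value by $o(1)$. This error is uniform over the algorithms, since it is bounded using the total variation distance between neighborhoods of radius $2L+1$.

Changing one source symbol or one seed, or switching two edges of the same class, changes the average distortion by $O(1/n)$. The implied constant does not depend on the algorithm. By the Azuma–Hoeffding inequality, a deviation $\xi>0$ from the mean has probability at most $2e^{-c\xi^2n}$, where $c>0$ is also independent of the algorithm. A union bound over the collection completes the proof. ∎

## VI. Conclusion and Future Work

On the usual random sparse-graph ensembles, every iterative quantizer needs a number of rounds that is polynomial in the inverse gap to the rate-distortion bound. No decimation rule, recovery procedure or degree optimization removes this cost, and neither does $o(n)$ bits of global coordination.

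The result is not sharp as far as we know. We prove a gap of order $L^{-2}$, while Proposition 6 and the analysis in [5] suggest that the truth is of order $L^{-1}$. The difference arises from the cutting step: with exactly independent branches, the same argument would give $L^{-1}$. Our constant is also far too small to constrain practical designs. Finally, the theorem gives nothing for protograph ensembles in which the edges of each variable node all have different prescribed classes. We expect a similar bound for them whenever the optimal test channel has full support.

## Appendix: Proofs

### A. Proof of Proposition 2

Draw a graph of length $n$ from the ensemble and cut every symmetric node. Give each $A$-part an independent uniform time in $[0,1]$, and call the resulting structure $G_0$.

Within each family, choose independent uniform bijections from the $A$-parts to the $B$-parts and to the $C$-parts. Let $J_\alpha$ be the pair of partners of the $A$-part $\alpha$. Joining each part to its partners gives a graph with the original limiting tree, because the socket classes within a symmetric family are asymptotically i.i.d.

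Run the quantizer on this graph with source sequence $\mathbf y$. Let $\tilde b$ list the resulting bits on all nodes of $G_0$, so that each symmetric bit appears three times. Order the $A$-parts by their times. The chain rule gives
$$H(\tilde b\mid G_0)\ge I(\tilde b;\mathbf y\mid G_0)+\sum_\alpha I(\tilde b;J_\alpha\mid G_0,\mathbf y,J_{<\alpha}).\tag{9}$$

Let $H_\tau=H_Q(b)$, which does not depend on $t$. Subadditivity and concavity of entropy give
$$\limsup_{n\to\infty}\frac1nH(\tilde b\mid G_0)\le3\sum_\tau r_\tau H_\tau+(r-r_s)\ln2.\tag{10}$$

The source is i.i.d. and independent of $G_0$, and the reconstruction is a function of $(\tilde b,G_0)$. Hence $I(\tilde b;\mathbf y\mid G_0)\ge nI(u_a;y_a)$ for a uniformly random check node $a$. Relative entropy is jointly lower semicontinuous in total variation, so
$$\liminf_{n\to\infty}\frac1nI(\tilde b;\mathbf y\mid G_0)\ge I(u;y).\tag{11}$$

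For the last sum in (9), choose a uniform $A$-part $\alpha$ in family $\tau$ and condition on its time being $t<1$. Put $W=(\alpha,G_0,\mathbf y,J_{<\alpha})$. Given $W$, the pair $J_\alpha$ is uniform among the unused $B$-parts and $C$-parts of the family. Let $J'$ be a fresh sample from this distribution, independent of $\tilde b$ given $W$. The corresponding term of (9) is the relative entropy between the laws of $(W,\tilde b,J_\alpha)$ and $(W,\tilde b,J')$.

Apply data processing. In the graph formed by the earlier joins, keep only the radius-$m$ neighborhoods of $\alpha$ and its two partners, with their bits. In that graph each other symmetric node has been joined with probability $t$.

With $J_\alpha$, the three neighborhoods converge in total variation to the radius-$m$ truncations of $(b,Y_A)$, $(b,Y_B)$ and $(b,Y_C)$ under $Q$. With $J'$, the three roots belong to independently sampled nodes of the fully joined graph. Their neighborhoods are asymptotically independent and arbitrarily far apart. By Definition 2, the limit is then the product of the same three marginals.

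Let $n\to\infty$ and then $m\to\infty$. The lower limit of the term is at least the relative entropy between the joint law of the three pairs and the product of their marginals. This equals
$$2H_\tau+\mathrm E_Q\,\mathrm{KL}\Big(Q(Y_A,Y_B,Y_C\mid b)\,\Big\|\,\prod_XQ(Y_X\mid b)\Big)=3H_\tau-\ln2+\kappa_\tau(t).$$
Integrate over $t$ using Fatou's lemma, and combine with (9)–(11):
$$I(u;y)+\sum_\tau r_\tau\Big(3H_\tau-\ln2+\int_0^1\kappa_\tau(t)\,dt\Big)\le3\sum_\tau r_\tau H_\tau+(r-r_s)\ln2.$$
Rearranging proves the proposition. ∎

### B. Proof of Lemma 3

Let $\mathcal E_j(v)$ be the environment within distance $j$ of $v$. Put $B_i=b_i$, let $B_a$ be the vector of bits adjacent to $a$, and let $b_e$ be the bit at the variable end of an edge $e$.

For even $j$, let $v$ range over variable nodes and $v'$ over check nodes. For odd $j$, exchange their roles. Define
$$S_j=\langle H(B_v\mid\mathcal E_j(v))\rangle+\langle H(B_{v'}\mid\mathcal E_{j+1}(v'))\rangle-\Big\langle\sum_{e\ni v}H(b_e\mid\mathcal E_j(v))\Big\rangle.$$
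By (P1) and (P2),
$$S_j-S_{j+1}=\Big\langle I(B_v;\mathcal E_{j+2}(v)\mid\mathcal E_j(v))-\sum_{v'\sim v}I(b_{vv'};\mathcal E_{j+1}(v')\mid\mathcal E_j(v))\Big\rangle.$$
Given $\mathcal E_j(v)$, each $\mathcal E_{j+1}(v')$ adds information only in the branch through $v'$. These additions are conditionally independent, and together they form $\mathcal E_{j+2}(v)$. Mutual information is superadditive over independent observations, and $b_{vv'}$ is a function of $B_v$. Therefore $S_{j+1}\le S_j$.

By martingale convergence $S_j\to\Phi_1(H_{\mathcal E})$, so it remains to bound $S_0$. By (P2),
$$S_0=\langle H(b_i\mid\text{type of }i)\rangle-\Big\langle\sum_{i\sim a}H(b_i\mid\text{type of }i)-H(B_a\mid y_a,\Theta_a)\Big\rangle,$$
where $\Theta_a$ lists the types of $a$ and its neighbors. The first term is at most $(r+2(1-t)r_s)\ln2$. The subtracted term is at least $I(B_a;y_a\mid\Theta_a)$. This in turn is at least $I(u;y)$, since $y_a$ is independent of $\Theta_a$ and $u_a$ is a function of $(B_a,\Theta_a)$. ∎

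### C. Proof of (6)

Let $\mu$ be the product of the $P$-marginals of $Y_A$, $Y_B$ and $Y_C$. With respect to a uniform bit times $\mu$, the $P$-density of $(b,Z_\ell)$ is $\prod_X(1+bm_X^\ell)$. The density of $Z_\ell$ is therefore
$$F_\ell=1+m_A^\ell m_B^\ell+m_A^\ell m_C^\ell+m_B^\ell m_C^\ell\in[0,4].$$

For the first inequality, put $p_\pm=P(b=\pm1\mid Z_1)=\prod_X(1\pm m_X^1)/(2F_1)$. Then
$$\gamma_0=2-2\sqrt{\max(p_+,p_-)}\ge p_+p_-.$$
The product $\prod_X(1-(m_X^1)^2)$ vanishes wherever $F_1=0$. Hence
$$\mathrm E_P\gamma_0\ge\mathrm E_\mu[F_1p_+p_-]\ge\frac1{16}\,\mathrm E_\mu\prod_X\big(1-(m_X^1)^2\big)\ge\frac{(1-x_1)^3}{16}.$$

For the second inequality, fix $Z_{\ell+1}$ with $F=F_{\ell+1}>0$. Write $U=m_A^\ell$, $V=m_B^\ell$ and $w=m_C^{\ell+1}$. Under the conditional law from $\mu$, the variables $U$ and $V$ are independent; call their variances $v_A$ and $v_B$. Relative to that product law, the conditional $P$-law of $(Y_A^\ell,Y_B^\ell)$ has density $K(U,V)/F$, where
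$$K(U,V)=1+UV+(U+V)w\in[0,4].$$

Let $s_1\ge s_2\ge\cdots$ be the singular values of the kernel $\sqrt{K/F}$. Their squares sum to one. The absolutely continuous part of any product law has a square-root density of rank at most one. Best rank-one approximation therefore gives
$$\gamma_\ell\ge\sum_{j\ge2}s_j^2\ge\sum_{j<k}s_j^2s_k^2=\frac{\mathrm E\,\Delta^2}{4F^2},$$
where $(U',V')$ is an independent copy of $(U,V)$ and
$$\Delta=\sqrt{K(U,V)K(U',V')}-\sqrt{K(U,V')K(U',V)}.$$
The last equality holds because expanding the square gives $\mathrm E\Delta^2/F^2=2(\sum_js_j^2)^2-2\sum_js_j^4$.

Direct multiplication shows that
$$K(U,V)K(U',V')-K(U,V')K(U',V)=(1-w^2)(U-U')(V-V').$$
The two square roots in $\Delta$ sum to at most $8$. Thus $\mathrm E\Delta^2\ge(1-w^2)^2v_Av_B/16$, and
$$F\gamma_\ell\ge\frac{(1-w^2)^2v_Av_B}{64F}\ge\frac{(1-w^2)^2v_Av_B}{256}.$$
If $F=0$, then $K=0$ almost surely, and the determinant identity makes the right side zero as well.

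Now take expectations under $\mu$. The variables $v_A$, $v_B$ and $w$ are independent. The martingale property gives $\mathrm E\,v_A=\mathrm E\,v_B=x_\ell-x_{\ell+1}$, and Jensen's inequality gives $\mathrm E(1-w^2)^2\ge(1-x_{\ell+1})^2$. Since $\mathrm E_P\gamma_\ell=\mathrm E_\mu[F\gamma_\ell]$, this proves (6). ∎

### D. Proof of Proposition 6

Take a small $\xi>0$, put $q=p/(1-\xi)<1$, and let $k$ be the variable degree. Expand
$$1-(1-z)^{1/(k-1)}=\sum_{j\ge1}c_jz^j.$$
The coefficients satisfy $0\le c_j\le1/((k-1)j)$, $\sum_jc_j=1$ and $\sum_jc_j/(j+1)=1/k$.

Keep an initial segment $c'_1,\dots,c'_N$ of total mass $q$, reducing the last coefficient if necessary. Attach a fraction $c'_j/q$ of the edges to checks of degree $j+1$. Then $N\ge e^{(k-1)q-1}$ and
$$q\le r=\frac{q}{k\sum_jc'_j/(j+1)}\le\frac q{1-k/N}.$$
A suitable $k=O(\log(1/\xi))$ therefore gives $r=p+O(\xi)$.

In each peeling round, remove every unerased check that has a neighbor belonging to no other remaining unerased check, and reserve one such neighbor for it. Density evolution [20] for the probability that a check has not been removed through its other edges is
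$$z_0=p,\qquad z_{\ell+1}=\frac pq\sum_jc'_j\big(1-(1-z_\ell)^{k-1}\big)^j\le(1-\xi)z_\ell.$$
After $\ell+1$ rounds, at most a fraction $k(1-\xi)^\ell$ of the checks remains.

Set the unreserved bits to zero and solve for the reserved bits in reverse order of removal. This satisfies all removed checks and takes $O(\ell)$ rounds in total. Choose $\ell=\Theta(L)$ so that the total is at most $L$, and put $\xi=2\ln L/\ell$. Then $D=O(\log L/L^2)$, and
$$R-R(D)=O\big(\xi+D\log(1/D)\big)=O(\log L/L).\qquad∎$$

## References

[1] Q. Wang, C. He and L. Jiang, "Analytical framework of LDGM-based iterative quantization with decimation," arXiv:1309.2870, 2013.

[2] E. Martinian and J. S. Yedidia, "Iterative quantization using codes on graphs," *Proc. Allerton Conference*, 2003.

[3] M. J. Wainwright and E. Maneva, "Lossy source encoding via message-passing and decimation over generalized codewords of LDGM codes," arXiv:cs/0508068, 2005.

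[4] T. Filler and J. Fridrich, "Binary quantization using belief propagation with decimation over factor graphs of LDGM codes," arXiv:0710.0192, 2007.

[5] Q. Wang and C. He, "Design and analysis of LDGM-based codes for MSE quantization," arXiv:0801.2423, 2008.

[6] M. Alinia and D. G. M. Mitchell, "Dynamic parameter scheduling in soft-hard BPGD for lossy source coding," arXiv:2604.17124, 2026.

[7] V. Aref, N. Macris and M. Vuffray, "Approaching the rate-distortion limit with spatial coupling, belief propagation and decimation," arXiv:1307.5210, 2013.

[8] A. G. Dimakis, M. J. Wainwright and K. Ramchandran, "Lower bounds on the rate-distortion function of LDGM codes," arXiv:0808.2073, 2008.

[9] S. Kudekar and R. Urbanke, "Lower bounds on the rate-distortion function of individual LDGM codes," arXiv:0804.1697, 2008.

[10] D. Gamarnik and M. Sudan, "Limits of local algorithms over sparse random graphs," *Ann. Probab.*, 2017.

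[11] W.-K. Chen, D. Gamarnik, D. Panchenko and M. Rahman, "Suboptimality of local algorithms for a class of max-cut problems," *Ann. Probab.*, 2019.

[12] A. Khandekar and R. J. McEliece, "On the complexity of reliable communication on the erasure channel," *Proc. IEEE ISIT*, 2001.

[13] I. Sason and G. Wiechman, "Bounds on the number of iterations for turbo-like ensembles over the binary erasure channel," arXiv:0711.1056, 2007.

[14] L. Bowen, "A measure-conjugacy invariant for free group actions," *Ann. of Math.*, 2010.

[15] Á. Backhausz and B. Szegedy, "On large-girth regular graphs and random processes on trees," *Random Structures & Algorithms*, 2018.

[16] Á. Backhausz, B. Gerencsér and V. Harangi, "Entropy inequalities for factors of IID," *Groups Geom. Dyn.*, 2019.

[17] R. M. Karp and M. Sipser, "Maximum matchings in sparse random graphs," *Proc. IEEE FOCS*, 1981.

[18] A. Montanari, "Estimating random variables from random sparse observations," *Eur. Trans. Telecommun.*, 2008.

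[19] E. Farhi, D. Gamarnik and S. Gutmann, "The quantum approximate optimization algorithm needs to see the whole graph: A typical case," arXiv:2004.09002, 2020.

[20] T. Richardson and R. Urbanke, *Modern Coding Theory*. Cambridge University Press, 2008.

[21] M. A. Shokrollahi, "New sequences of linear time erasure codes approaching the channel capacity," *Proc. AAECC-13*, 1999.
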